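# The supercritical spectrum of a spiked F-ratio is a k × k GOE experiment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dharmawansa, Johnstone and Onatski proved that the eigenvalues of a high-dimensional spiked F-ratio form a locally asymptotically normal experiment near fixed supercritical spikes. We prove a global theorem. The $k$ largest eigenvalues are asymptotically sufficient for $k$ spikes, and the whole experiment is equivalent in Le Cam's sense to observing the eigenvalues of a $k\times k$ deformed GOE matrix. The spikes may coincide, and may approach the phase transition at any rate slower than $p^{-1/3}$. For covariance spikes the bounds are non-asymptotic and $k$ may grow polynomially. For one spike, we show that the scale $p^{-1/3}$ is sharp.

## 1. Introduction

### 1.1 Setting

Fix $\tau\in(0,1/2)$. Let $c_i=p/n_i\in[\tau,1-\tau]$ for $i=1,2$, and put $n=n_1+n_2$ and $\rho=n/n_1$. Let $h=\operatorname{diag}(h_1,\dots,h_k)$. Let $B\sim W_p(n_2,I)$ be independent of $A$, where

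- **Model 1** (spiked covariance): $A\sim W_p(n_1,\Sigma)$ with $\Sigma=I+(h\oplus0)$;
- **Model 2** (spiked non-centrality): $A\sim W_p(n_1,I,n_1h\oplus 0)$.

A general common covariance and general spike directions reduce to this case by invariance.

We observe the eigenvalues of $B^{-1}A$, or equivalently the eigenvalues $t_1>\dots>t_p$ of $(A+B)^{-1}A$. Write $P_h$ for their law, $P_h^{\rm top}$ for the law of $(t_1,\dots,t_k)$, and $y_j=t_{k+j}$. A superscript $(i)$ indicates the model when necessary.

The phase transition is at $\bar h=(c_2+\sqrt{c_1+c_2-c_1c_2})/(1-c_2)$. We assume
$$\bar h<h_k\le\dots\le h_1\le \bar h+1/\tau,$$
and put
$$d_a=h_a-\bar h,\qquad d=d_k,\qquad \varepsilon=(pd^3)^{-1/2}.$$

### 1.2 Previous results

Dharmawansa, Johnstone and Onatski [1] proved local asymptotic normality (LAN) in both models for one fixed supercritical spike. Their later version [2] extends the Gaussian shift limit to $k$ spikes. To my knowledge this is the strongest previous result on the supercritical experiment. It is local: it concerns shrinking neighbourhoods of fixed supercritical values at which the outliers are jointly normal. Johnstone and Onatski [3] treat the subcritical experiment.

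More is known about weak limits of the outliers alone. See Wang and Yao [4] for repeated spikes of F-ratios, and Xie, Zeng and Zhu [5] for a divergent number of spikes. Knowles and Yin [6] treat overlapping and nearly critical outliers of Wigner matrices. Bykhovskaya, Gorin and Sodin [7] build confidence intervals from top eigenvalues that remain valid in the critical window, in four related models. Such limit laws do not determine how much information the other eigenvalues carry.

### 1.3 New results

Let
$$w(s)=s^{(n_1-p-1)/2}(1-s)^{(n_2-p-1)/2},\qquad J(y)=\prod_jw(y_j)\prod_{i<j}(y_i-y_j).$$
Define a Markov kernel, which does not depend on $h$, by
$$K(dy\mid t_1,\dots,t_k)\propto J(y)\prod_{a\le k}\prod_{j\le p-k}(t_a-y_j)^{1/2}\,dy,\qquad t_k>y_1>\dots>y_{p-k}>0 .$$
For measures, $\|\cdot\|$ is total variation distance. Constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\tau$ unless indicated.

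**Theorem 1 (sufficiency).** In Model 1,
$$\|P_h-P_h^{\rm top}\otimes K\|\le C\sqrt{k/(pd^3)} .$$

For scalar $h$, set
$$x(h)=\frac{(h+1)(h+c_1)}{h(h+\rho)},\qquad e=x(\bar h),\qquad \mathcal D(h)=h^2-c_2(1+h)^2-c_1,$$
$$I^{(1)}(h)=\frac{\mathcal D(h)}{2h^2(c_1+c_2-c_1c_2)(1+h)^2},\qquad I^{(2)}(h)=\frac{\mathcal D(h)}{2h^2[c_2(1+h)^2+c_1(1+c_1+2h)]}.$$
The map $x$ increases from $(\bar h,\infty)$ onto $(e,1)$. In Model $i$, define
$$\vartheta(h)=\int_{\bar h}^h\sqrt{2pI^{(i)}(u)}\,du,\qquad \phi(x(h))=\vartheta(h),\qquad \phi=0\text{ on }(0,e].$$
Let $\mathbb G_v$ be the law of the ordered eigenvalues of $\operatorname{diag}(v)+W$. Here $W$ is a $k\times k$ GOE matrix, with $\operatorname{Var}W_{ab}=1+\delta_{ab}$. Write $\vartheta(h)$ also for the vector $(\vartheta(h_a))_{a\le k}$.

**Theorem 2 (GOE approximation).** In Model 1,
$$\big\|\mathcal L\big(\phi(t_1),\dots,\phi(t_k)\big)-\mathbb G_{\vartheta(h)}\big\|\le Ck^2/\sqrt{pd^3}.$$

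**Theorem 3 (non-central case).** In Model 2 with $k$ fixed, the left sides in Theorems 1 and 2 tend to zero along every sequence with $pd^3\to\infty$.

Let $\mathcal H_p$ be the set of admissible $h$ with $d\ge d_p$.

**Theorem 4 (sharpness).** Let $k=1$, in either model. Then
$$\inf_{\mathsf K}\sup_{h\in\mathcal H_p}\|P_h-\mathsf KP_h^{\rm top}\|\to0\quad\text{if and only if}\quad p^{1/3}d_p\to\infty .$$
The infimum is over all Markov kernels from $t_1$ to the whole spectrum.

**Corollary 5.**

1. The Le Cam distance between $(P_h)_{h\in\mathcal H_p}$ and $(\mathbb G_{\vartheta(h)})_{h\in\mathcal H_p}$ tends to zero if $k^4=o(pd_p^3)$ in Model 1, or if $k$ is fixed and $pd_p^3\to\infty$ in Model 2.
2. Fix $k$, let $pd^3\to\infty$, and define $h'$ by $\vartheta(h')=\vartheta(h)+v$ with $v$ bounded. If $\sqrt{pd_a}\,(h_a-h_{a+1})\to\infty$ for all $a<k$, then in both models
$$\log\frac{dP_{h'}}{dP_h}=\frac12\sum_av_a\big(\phi(t_a)-\vartheta(h_a)\big)-\frac{|v|^2}4+o_{P_h}(1).$$
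3. If instead $h_1=\dots=h_k$, the local limit is $(\mathbb G_v)_v$. For $k=2$ this is the experiment $N(v_1+v_2,4)\otimes\chi^2_2((v_1-v_2)^2/4)$, so LAN fails.

*Proof.* For part 1, apply $\phi$ to the top eigenvalues in one direction. In the other, apply $\phi^{-1}$ (extended arbitrarily) and then $K$.

In part 2 the gaps of $\vartheta(h)$ diverge. Condition on the off-diagonal entries of $W$. The map from its diagonal to the centred eigenvalues tends to the identity in $C^1$ on compact sets. Hence $\|\mathbb G_{\vartheta(h)+v}-N(\vartheta(h)+v,2I)\|\to0$. So $P_h$ and $P_{h'}$ are approximated in total variation by two mutually contiguous laws with the stated likelihood ratio.

Part 3 follows by translation. For $k=2$, use the trace and one quarter of the squared gap. ∎

For $k=1$ and fixed $h$, part 2 is the theorem of [1]. I do not claim that the powers of $k$ are optimal, and Theorem 3 gives no rate.

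The proof rests on an exact change of variables (Lemma 7), which replaces the Laplace approximation of [1]. Sections 3–6 concern Model 1. There we may assume that $k\varepsilon^2$ is below a small constant, since otherwise Theorems 1 and 2 are trivial. In particular $p$ is large and $k\le p/2$.

## 2. Preliminaries

The following use of a Poincaré inequality to bound Hellinger distance is known; see for example [8].

**Lemma 6.** Let $Q\propto e^{-U}$ be a probability measure on an open convex set, with $D^2U\ge\mathsf A>0$ pointwise. Let $P$ be a probability measure, and let $f\ge0$ be weakly differentiable with $f^2Q\le P$. Then
$$\|P-Q\|^2\le1-\int f^2dQ+\int\langle\nabla f,\mathsf A^{-1}\nabla f\rangle\,dQ .$$

*Proof.* The Hellinger affinity of $P$ and $Q$ is at least $\int f\,dQ$, so $\|P-Q\|^2\le1-(\int f\,dQ)^2$. The Brascamp–Lieb inequality [9] says that $\operatorname{Var}_Qf$ is at most the last integral in the statement. ∎

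Put $\alpha=I+h^{-1}$, $x_a=x(h_a)$ and
$$\mathcal X(\xi)=\frac{\xi(p\xi+n_1-p)}{n\xi-n_2},$$
so that $x_a=\mathcal X(\alpha_a)$. With $r=\sqrt{n_1n_2p(n-p)}/n^2$, the substitution $\xi=n_2/n+(nr/p)\zeta$ gives
$$\mathcal X=e+r(1-\zeta)^2/\zeta. \tag{1}$$
For $z\notin[e-4r,e]$, the equation $\mathcal X(\xi)=z$, that is
$$p\xi^2+(n_1-p-nz)\xi+n_2z=0, \tag{2}$$
has a root $\xi(z)$ with $|\zeta|<1$ and a root $\xi_+(z)$ with $|\zeta|>1$.

We have $\xi(x_a)=\alpha_a$, $\xi(1)=1$, $e\ge c$ and $1-x_1\ge c$. From (1), for $0<\ell\le2$,
$$x_a-e\asymp d_a^2,\qquad-\xi'(e+\ell)\asymp\ell^{-1/2},\qquad|\xi''(e+\ell)|\le C\ell^{-3/2}. \tag{3}$$
Let $m(x)=(\xi(x)-x)/(x(1-x))$. Equation (2), whose roots coincide at $e$, gives
$$\frac{n_1-p}x-\frac{n_2-p}{1-x}+pm(x)=-\frac{n-p}{\xi(x)-x},\qquad pm(e)=\frac{n-p}{\xi(e)-e}. \tag{4}$$
Divided differences are written $f[\cdot,\cdot]$ and $f[\cdot,\cdot,\cdot]$.

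## 3. An exact representation

The matrix $F=A^{1/2}B^{-1}A^{1/2}$ has density proportional to
$$\det\Sigma^{-n_1/2}\,\det F^{(n_1-p-1)/2}\,\det(I+\Sigma^{-1}F)^{-n/2}.$$
To see this, substitute $B=A^{1/2}F^{-1}A^{1/2}$ and integrate out $A$. Thus $F_0=\Sigma^{-1/2}F\Sigma^{-1/2}$ has the orthogonally invariant law corresponding to $h=0$.

Put $T=F(I+F)^{-1}$ and $T_0=F_0(I+F_0)^{-1}$. Let the $j$th row of the $p\times k$ matrix $V$ consist of the first $k$ coordinates of the $j$th eigenvector of $T$, with a random sign. Write $\mathbf t=\operatorname{diag}(t_j)$. With respect to Lebesgue measure times Haar measure, $(t,V)$ has density proportional to
$$\beta_h\,J(t)\det(\alpha-V^\top\mathbf tV)^{-n/2},\qquad\beta_h=\det\alpha^{n_2/2}\det(\alpha-I)^{n_1/2}.$$

Given $T$ and $V$, draw $S\sim W_k(n,(\alpha-V^\top\mathbf tV)^{-1})$. The scale matrix lies between $cI$ and $CI$, so
$$\|\operatorname{tr}S\|_{L^2}\le Ckp,\qquad \Pr(S\ge cp)\ge1-Ce^{-cp}. \tag{5}$$
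Let $V_1$ be the top $k\times k$ block of $V$. Take the polar decomposition $V_1S^{1/2}=OR^{1/2}$, and set
$$M=O^\top\operatorname{diag}(t_1,\dots,t_k)\,O,\qquad C_j=(M-y_j)^{-1},\qquad u_j=\|C_j\|=(t_k-y_j)^{-1}.$$
Let $b_j^\top$ be row $k+j$ of $VS^{1/2}$, and put $g_j=C_j^{-1/2}b_j$.

Finally let $\nu=n-p+k+1$. Using an independent Haar frame, choose $\Gamma\in\mathbb R^{\nu\times k}$ with $\Gamma^\top\Gamma=(\alpha-M)^{1/2}S(\alpha-M)^{1/2}$. Then
$$R=S-\sum_jb_jb_j^\top=(\alpha-M)^{-1/2}\Gamma^\top\Gamma(\alpha-M)^{-1/2}-\sum_jC_j^{1/2}g_jg_j^\top C_j^{1/2}. \tag{6}$$

**Lemma 7.** Let $\gamma$ denote the standard Gaussian density. Up to a constant independent of $h$, the density of $(M,y,g,\Gamma)$ on $\{y_1<M<1\}$ is
$$\mathsf p=\beta_h\det w(M)\det(\alpha-M)^{-\nu/2}\cdot J(y)\prod_j\det(M-y_j)^{1/2}\cdot\gamma(g,\Gamma)\cdot\frac{1_{\{R>0\}}}{\sqrt{\det R}}.$$

*Proof.* For $Z=VS^{1/2}$ we have $dZ\propto\det S^{(p-k-1)/2}dS\,dV$. So $(t,Z)$ has density proportional to
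$$\beta_hJ(t)\det S^{(n-p)/2}\exp\big(-\tfrac12\operatorname{tr}\alpha S+\tfrac12\operatorname{tr}Z^\top\mathbf tZ\big).$$
Since $\operatorname{tr}Z^\top\mathbf tZ=\operatorname{tr}MR+\sum_jy_j|b_j|^2$, the exponent equals
$$-\tfrac12\operatorname{tr}(\alpha-M)S-\tfrac12\sum_jb_j^\top(M-y_j)b_j .$$
The top block of $Z$ has volume element $\det R^{-1/2}dR\,dO$, and $dR=dS$ for fixed $(b_j)$. The remaining Jacobians are
$$J(t)\,dt\,dO\propto\det w(M)\,J(y)\prod_j\det(M-y_j)\,dM\,dy,\qquad db_j=\det(M-y_j)^{-1/2}dg_j .$$
Finally, $\det S^{(n-p)/2}dS$ times the Haar measure of the frame is proportional to $\det(\alpha-M)^{-\nu/2}d\Gamma$. ∎

Without the last factor of $\mathsf p$, the law of $y$ given $M$ would be exactly $K$. We must show that this factor is nearly constant.

## 4. A good event

Put $\ell_0=(x_k-e)/4\asymp d^2$, $x^*=(3+x_1)/4$, and
$$\Delta=p^{-1/2}\sup_{e+\ell_0\le x\le x^*}(x-e)^{1/4}\Big|\sum_j\frac1{x-y_j}-pm(x)\Big|.$$

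**Proposition 8.** We have $E\min(\Delta^2,1)\le Ck^2\varepsilon^2$. For a constant $c_*>0$, the following hold with probability at least $1-Ck\varepsilon^2$:

- (a) $e+3\ell_0\le t_k\le e+5\ell_0$ and $t_1\le(1+x_1)/2$;
- (b) $R\ge2c_*pd$;
- (c) $y_1\le e+\ell_0/4$, and $\sum_j(e+\ell-y_j)^{-2}\asymp p\ell^{-1/2}$ for $\ell_0\le\ell\le1$.

*Proof.* Let $s_1>\dots>s_p$ be the eigenvalues of $T_0$. Their density is proportional to $J(s)$.

**Step 1: the edge.** Johnstone's Tracy–Widom limit [10, Theorem 1] implies that $p^{2/3}(s_1-e)$ is tight along even $p$ when $(c_1,c_2)$ converges. Subsequences, and monotonicity of $s_1$ in $p$ for fixed $n_1,n_2$, give tightness over our whole range.

The density $J$ is log-concave on the ordered chamber. Hence the law of $s_1$ is log-concave, by Prékopa's theorem. A tight family of log-concave laws has uniform exponential tails. So the event $\mathcal A=\{s_1\le e+\ell_0/4\}$ satisfies
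$$\Pr(\mathcal A^c)\le C\exp(-c\varepsilon^{-4/3})\le C\varepsilon^2.$$

**Step 2: a loop equation.** This step is a second-moment form of the method of [11]. Let
$$f_z(s)=\frac{z(1-s)}{z-s},\qquad \hat\xi(z)=\frac1p\sum_jf_z(s_j),\qquad\delta=\hat\xi-\xi,\qquad\delta_+=\hat\xi-\xi_+ .$$
Take $\operatorname{Re}z>e$, $|z|\le3$ and $\eta=\operatorname{Im}z>0$. Put $v(s)=s(1-s)/(z-s)=f_z(s)-(1-s)$. For smooth $\Phi$, integration by parts gives $E[\Phi L]=-E\sum_jv(s_j)\partial_j\Phi$, where
$$L=\sum_j\big(v'+v(\log w)'\big)(s_j)+\sum_{i<j}v[s_i,s_j].$$
There are no boundary terms, because $v(0)=v(1)=0$ and $J$ vanishes at collisions. Using
$$v[s,s']=1+\frac{(f_z(s)-z)(f_z(s')-z)}{z(1-z)}$$
and (2), we get
$$\frac{2z(1-z)}{p^2}L=\delta\,\delta_++\frac{z(1-z)}{p^2}\sum_j\frac{s_j(1-s_j)}{(z-s_j)^2}.$$

Since $\operatorname{Im}(\xi_++\xi)>0$ and $\xi_+-\xi=(n/p)\sqrt{(z-e)(z-e+4r)}$, we have $\operatorname{Im}\xi_+\ge c|\xi_+-\xi|\eta/|z-e|$. Also $\operatorname{Im}\hat\xi\le0$. It follows that
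$$\frac1p\sum_j\frac{s_j(1-s_j)}{|z-s_j|^2}=\frac{-\operatorname{Im}\hat\xi}\eta\le\frac{|\delta_+|}\eta,\qquad\frac{|\delta|}{|\delta_+|}\le\frac{C|z-e|}\eta .$$
The choice $\Phi=\bar\delta/\delta_+$ now yields
$$E|\delta|^2\le\frac C{p\eta}E|\delta|+\frac C{p^2\eta^2}E\Big(1+\frac{|\delta|}{|\delta_+|}\Big).$$
Thus $\|\delta(z)\|_{L^2}\le C|z-e|^{1/2}p^{-1}|\eta|^{-3/2}$. By conjugation this also holds for $\eta<0$.

For $\ell_0\le\ell\le1$, let $D_\ell\supset D'_\ell$ be the discs centred at $e+\ell$ with radii $\ell/2$ and $\ell/4$. On $\mathcal A$, the function $\delta$ is analytic on $D_\ell$. The polynomial $(z-e-\ell)^2/\ell^2-1/4$ has modulus $|\eta|/\ell$ on $\partial D_\ell$, and modulus at least $3/16$ on $D'_\ell$. Multiply $\delta$ by its square and apply Cauchy's formula:
$$\Big\|1_{\mathcal A}\sup_{D'_\ell}(|\delta|+\ell|\delta'|)\Big\|_{L^2}\le\frac C{p\ell}.$$
The discs $D_\ell'$ with $\ell=1.01^i\ell_0\le1$ cover
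$$\mathcal S=\{\ell_0\le\operatorname{Re}z-e\le1,\ |\operatorname{Im}z|\le(\operatorname{Re}z-e)/8\}.$$
Put $Y=\sqrt p\sup_{\mathcal S}|z-e|^{1/4}(|\delta|+|z-e||\delta'|)$. Summing over the discs gives $E1_{\mathcal A}Y^2\le C\varepsilon^2$.

On $\mathcal A'=\mathcal A\cap\{Y\le1\}$, (3) gives $-\hat\xi'(e+\ell)\asymp\ell^{-1/2}$. Therefore
$$\sum_j(e+\ell-s_j)^{-2}\asymp p\ell^{-1/2}. \tag{7}$$
Here we used that $s_j(1-s_j)\ge c$ if $s_j\ge e/2$, while the other terms are bounded.

The matrix $F_0^{1/2}\Sigma F_0^{1/2}$ has the spectrum of $F$ and is a positive rank-$k$ perturbation of $F_0$. So $s_{j+k}\le y_j\le s_j$. Replacing $s$ by $y$ therefore changes $\sum_j(e+\ell-s_j)^{-i}$ by $O(k\ell^{-i})$ for $i=1,2$. On $\mathcal A'$ this proves (c) and $\Delta\le C(Y+k\varepsilon)$. The bound on $E\min(\Delta^2,1)$ follows.

**Step 3: the corner of the resolvent.** For a Haar $p\times k$ frame $U$ and a traceless real symmetric $N$,
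$$E\|U^\top NU\|^2\le Cp^{-2}\big(k\|N\|_F^2+k^2\|N\|^2\big).$$
Indeed, the Hanson–Wright inequality and a net give this bound, without $p^{-2}$, for a Gaussian matrix $\mathsf G$ in place of $U$. Then write $\mathsf G=U(\mathsf G^\top\mathsf G)^{1/2}$, with independent factors and $E\lambda_{\min}(\mathsf G^\top\mathsf G)^2\ge cp^2$.

Let $\Xi(z)$ be the top left $k\times k$ block of $f_z(T_0)$. Condition on $s$, and apply the last bound to the real and imaginary parts of $f_z(T_0)-\hat\xi(z)$. With (7) and Cauchy's formula, this gives
$$E1_{\mathcal A'}\sup_{D'_\ell}\|\Xi-\xi\|^2\le\frac{Ck}{p\sqrt\ell}.$$
Sum over the discs with weights $\ell^{1/4}$. For any fixed $\theta>0$, with probability at least $1-C_\theta k\varepsilon^2$,
$$\|\Xi(z)-\xi(z)\|\le\theta d^{5/4}|z-e|^{-1/8}\le C\theta d\qquad(z\in\mathcal S). \tag{8}$$

**Step 4: the outliers.** We use the usual finite-rank resolvent argument. We have
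$$f_z(T)^{-1}=\Sigma^{1/2}\big(f_z(T_0)^{-1}-\alpha^{-1}\oplus0\big)\Sigma^{1/2}.$$
So for $s_1<x<1$, the number of $t_j>x$ equals the number of negative eigenvalues of $\alpha-\Xi(x)$. For small $\theta$, (3) and (8) give (a).

By the Woodbury formula,
$$V^\top f_z(\mathbf t)V=(I+h)^{-1/2}\big[\alpha(\alpha-\Xi(z))^{-1}\alpha-\alpha\big](I+h)^{-1/2}. \tag{9}$$
Integrate over the triangle $\mathcal C\subset\mathcal S$ with vertices $e+\ell_0$ and $e+1\pm i(1-\ell_0)/8$. It encloses $t_1,\dots,t_k$ and all $x_a$, but no $y_j$.

On $\mathcal C$ we have $|z-x_a|\ge c(|z-e|+x_a-e)$. By (1),
$$|z-x_a|\asymp|\zeta(z)-\zeta(x_a)|\,|1-\zeta(z)\zeta(x_a)|,$$
and the last factor is at most $C(|z-e|+x_a-e)^{1/2}$. Hence $|\alpha_a-\xi(z)|\ge c|z-e|^{1/2}$. With (8),
$$\frac1{2\pi i}\oint_{\mathcal C}(\alpha-\Xi)^{-1}dz=\operatorname{diag}\Big(\frac{-1}{\xi'(x_a)}\Big)+O\Big(\theta d^{5/4}\oint_{\mathcal C}\frac{|dz|}{|z-e|^{9/8}}\Big)\ge(c-C\theta)d .$$
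The same integral of the left side of (9) is $V_1^\top\operatorname{diag}(t_a(1-t_a))V_1$. So $V_1^\top V_1\ge cd$ for small $\theta$. Since $R=S^{1/2}V_1^\top V_1S^{1/2}$, (b) follows from (5). ∎

If (c) holds and $t_k\ge e+\ell_0$, then
$$u_1\le Cd^{-2},\qquad\sum_ju_j^2\le Cp/d,\qquad\sum_ju_j^{7/4}\le Cp\,d^{-1/2}. \tag{10}$$
For the last bound, write $u_j^{7/4}=\text{const}\cdot\int_0^\infty s^{-3/4}(t_k+s-y_j)^{-2}ds$. The upper bound in (c) holds trivially for $\ell>1$.

**Lemma 9.** On $\{u_1\le Cd^{-2}\}$, for every $j$ and every function $\varphi\ge0$,
$$E\big[1_{\{R\ge c_*pd\}}\varphi(g_j)\mid M,y\big]\le C'\|\varphi\|_{L^2(\gamma)} .$$

*Proof.* Condition on every variable in Lemma 7 except $g_j$. This fixes $R_j=R+b_jb_j^\top$, and we may assume $R_j\ge c_*pd$. Relative to $\gamma$, the conditional density is proportional to $(1-b_j^\top R_j^{-1}b_j)^{-1/2}$, on the set where the bracket is positive.

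Since $b_j^\top R_j^{-1}b_j\le C\varepsilon^2|g_j|^2$ and $k\varepsilon^2$ is small, the normalising constant is at least $1/2$. On $\{R\ge c_*pd\}$, the unnormalised density equals $(1+b_j^\top R^{-1}b_j)^{1/2}\le1+C\varepsilon^2|g_j|^2$. Apply Cauchy–Schwarz. ∎

## 5. Proof of Theorem 1

Fix $M$, and let $Q_M=K(\cdot\mid t_1,\dots,t_k)\otimes\gamma$. By Lemma 7, the conditional law of $(y,g,\Gamma)$ is $\Lambda Q_M$, where $\Lambda\propto(\det R)^{-1/2}1_{\{R>0\}}$.

The function $J$ is log-concave, and the factor $\prod_j\det(M-y_j)^{1/2}$ supplies the Hessian $\operatorname{diag}(\frac12\operatorname{tr}C_j^2)$. So Lemma 6 applies to $Q_M$ with the energy
$$|\nabla f|_*^2=\sum_j\frac{2(\partial_{y_j}f)^2}{\operatorname{tr}C_j^2}+\sum_j|\nabla_{g_j}f|^2+\|\nabla_\Gamma f\|_F^2 .$$

Let $\psi$ equal $1$ on $(-\infty,1]$, equal $0$ on $[2,\infty)$, and be linear between. Put
$$\chi_R=\psi\Big(3-\frac{\lambda_{\min}(R)}{c_*pd}\Big),\qquad\mathcal N=\frac1{C_*}\Big(d^4u_1^2+\frac dp\sum_ju_j^2\Big),\qquad f=\psi(\mathcal N)\chi_R\sqrt\Lambda .$$
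By (10), we can choose $C_*$ so that $\mathcal N<1$ on the good event. Then $E\int f^2dQ_M\ge1-Ck\varepsilon^2$.

We have $\operatorname{tr}C_j^2\ge u_j^2$ and $\sum_j|\partial_{y_j}\mathcal N|/u_j=2\mathcal N$. Hence $|\nabla\psi(\mathcal N)|_*^2\le C1_{\{\mathcal N\ge1\}}$, which contributes at most $Ck\varepsilon^2$ to the expected energy.

Almost everywhere, the differential of $\chi_R\sqrt\Lambda$ is $\sqrt\Lambda\operatorname{tr}(\mathsf H\,dR)$. Here $\mathsf H$ is symmetric, $\|\mathsf H\|\le C/(pd)$, and $\mathsf H=0$ unless $R\ge c_*pd$. From (6), with $\mathsf H$ held fixed,
$$|\nabla_{g_j}\operatorname{tr}\mathsf HR|^2\le4\|\mathsf H\|^2u_j^2|g_j|^2,\qquad\|\nabla_\Gamma\operatorname{tr}\mathsf HR\|_F^2\le C\|\mathsf H\|^2\operatorname{tr}S,$$
$$(\partial_{y_j}\operatorname{tr}\mathsf HR)^2=\big(g_j^\top C_j^{1/2}\mathsf HC_j^{3/2}g_j\big)^2\le\|\mathsf H\|^2u_j^2|g_j|^2|C_jg_j|^2 .$$
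The function $|g|^2(1+|C_jg|^2/\operatorname{tr}C_j^2)$ has $L^2(\gamma)$ norm at most $Ck$. By Lemma 9 and (5), the remaining expected energy is therefore at most
$$\frac C{p^2d^2}\Big(kp+k\,E1_{\{\mathcal N\le2\}}\sum_ju_j^2\Big)\le Ck\varepsilon^2 .$$

Lemma 6 gives $E\|\Lambda Q_M-Q_M\|^2\le Ck\varepsilon^2$. Apply Jensen's inequality and take the marginal law of the eigenvalues. ∎

## 6. Proof of Theorem 2

We may assume that $k^2\varepsilon$ is small. We first show that $M$ is nearly Gaussian, and then pass to the GOE.

### 6.1 Local norms

Let $\mathcal U=\{M:e+2\ell_0\le M\le x^*\}$. For $M\in\mathcal U$, put $\ell_a=t_a-e$. For a symmetric $H$, written in an eigenbasis of $M$, define
$$\|H\|_M^2=p\sum_{a,b}\frac{H_{ab}^2}{\sqrt{\ell_a}+\sqrt{\ell_b}}=\frac p\pi\int_0^\infty\operatorname{tr}\big[((M-e+s)^{-1}H)^2\big]\sqrt s\,ds,\qquad[H]_M^2=\sum_{a,b}\frac{H_{ab}^2}{\ell_a\ell_b}.$$
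Let $\|\cdot\|_{M,*}$ be the norm dual to $\|\cdot\|_M$. We have
$$c\sqrt p\,\|H\|_F\le\|H\|_M\le C\sqrt{p/d}\,\|H\|_F,\qquad\|H\|_F\le[H]_M\le C\varepsilon\|H\|_M. \tag{11}$$

Use the subscript $0$ for the norms at $M_0=\operatorname{diag}(x_a)$. For a small constant $\theta$, the convex set $\mathcal K=\{[M-M_0]_0<\theta\}$ lies in $\mathcal U$. On $\mathcal K$, the matrix $M-e$ lies between $(1\pm\theta)(M_0-e)$. Both norms are monotone and homogeneous in $M-e$, so on $\mathcal K$ they are comparable to their values at $M_0$.

Define $\Psi$, up to a constant, by
$$\nabla\Psi(M)=\tfrac{n-p}2\big[(\xi(M)-M)^{-1}-(\alpha-M)^{-1}\big].$$
Then $\nabla\Psi(M_0)=0$. Direct computation gives
$$D^2\Psi(M_0)[H,H]=\frac{n-p}2\sum_{a,b}\frac{-\xi[x_a,x_b]\,H_{ab}^2}{(\alpha_a-x_a)(\alpha_b-x_b)}=\frac p2\sum_{a,b}\frac{H_{ab}^2}{\sigma^{(1)}(h_a,h_b)}, \tag{12}$$
where
$$\sigma^{(i)}(h,h')=\frac{c_1\,x[h,h']}{(h+\rho)(h'+\rho)}\times\begin{cases}(\rho-c_1)(h+1)(h'+1),&i=1,\\ hh'+\rho(h+h')+\rho-c_1+c_1\rho,&i=2,\end{cases}$$
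$$x[h,h']=\frac{(\rho-1-c_1)hh'-c_1(h+h')-c_1\rho}{hh'(h+\rho)(h'+\rho)} .$$
These formulas show that $\sigma^{(i)}(h_a,h_b)\asymp x[h_a,h_b]\asymp d_a+d_b$. They also give
$$\sigma^{(1)}-\sigma^{(2)}=c_1hh'\,x[h,h']^2,\qquad\phi'(x(h))^2=p/\sigma^{(i)}(h,h)\ \text{ in Model }i. \tag{13}$$
Let $G^{(i)}$ be a centred symmetric Gaussian matrix with independent entries of variance $(1+\delta_{ab})\sigma^{(i)}(h_a,h_b)/p$.

We claim that, on $\mathcal U$ and for either $\phi$,
$$|D^3\Psi[H,H',H'']|\le C\|H\|_M\|H'\|_M[H'']_M,\qquad\|D^2\phi(M)[H,H']\|_F\le C\varepsilon\|H\|_M\|H'\|_M. \tag{14}$$
Suppose $|f'(e+\ell)|\le C\ell^{-\kappa}$ and $|f''(e+\ell)|\le C\ell^{-1-\kappa}$, with $0<\kappa<1$. Then $|f[t_a,t_b]|\le C\max(\ell_a,\ell_b)^{-\kappa}$. Ordering three distances as $\ell_{\max}\ge\ell_{\rm mid}\ge\ell_{\min}$, we get
$$|f[t_a,t_b,t_c]|\le C\ell_{\max}^{-1}\ell_{\rm mid}^{-\kappa}.$$
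For this, use the mean value theorem if $\ell_{\min}\ge\ell_{\max}/2$, and the recursive definition otherwise. Now use the Daleckii–Krein formula
$$D^2f(M)[H,H']_{ac}=\sum_bf[t_a,t_b,t_c](H_{ab}H'_{bc}+H'_{ab}H_{bc})$$
and Cauchy–Schwarz. An entry normalised in $\|\cdot\|_M$ carries a weight at most $Cp^{-1/2}\ell_{\max}^{1/4}$. An entry normalised in $[\cdot]_M$ carries a weight at most $(\ell_{\max}\ell_{\rm mid})^{1/2}$.

Taking $f=1/(\xi(x)-x)$ with $\kappa=1/2$ bounds the first term of $\Psi$. The term $(\alpha-M)^{-1}$ has bounded derivatives and is handled by (11). Taking $f=\phi/\sqrt p$ with $\kappa=1/4$ gives the second bound. This proves (14).

By (12) and (14), we can fix $\theta$ so that $D^2\Psi[H,H]\ge c\|H\|_0^2$ on $\mathcal K$. Let $\Pi\propto e^{-\Psi}1_{\mathcal K}$ be the corresponding probability density.

### 6.2 The score of M

Let $\chi_M$ be a product of piecewise linear cutoffs in $t_k$ and $t_1$. Choose it equal to $1$ when $t_k\ge e+3\ell_0$ and $t_1\le(1+x_1)/2$, and equal to $0$ off $\mathcal U$. Put
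$$\chi=\chi_M\,\chi_R\,1\{\text{(c) holds and }\Delta\le1\},\qquad q(M)=\int\chi^2\mathsf p\,dy\,dg\,d\Gamma,$$
with $\mathsf p$ normalised. The indicator depends only on $y$. So $q$ is Lipschitz. It lies below the density of $M$, and $\int q\ge1-Ck^2\varepsilon^2$. We claim that
$$\mathcal I:=\int\|\nabla\log q+\nabla\Psi\|_{M,*}^2\,q\le Ck^3\varepsilon^2 . \tag{15}$$

By Cauchy–Schwarz, $\mathcal I\le E\|2\nabla\chi+\chi(\nabla\log\mathsf p+\nabla\Psi)\|_{M,*}^2$, where gradients are in $M$ at fixed $(y,g,\Gamma)$. By Lemma 7 and (4),
$$\nabla\log\mathsf p+\nabla\Psi=\tfrac12\Big(\sum_jC_j-pm(M)\Big)+\mathcal E-\tfrac12\nabla\log\det R,\qquad\|\mathcal E\|\le Ck .$$
Three of the terms are immediate.

- The first term has squared dual norm at most $Ck\Delta^2$. It contributes $Ck^3\varepsilon^2$.
- The term $\mathcal E$ contributes $Ck^3/p\le Ck^3\varepsilon^2$.
- In a direction $H$ with $\|H\|_M=1$ we have $|\dot t_a|\le C\ell_a^{1/4}p^{-1/2}$. Hence $\|\nabla\chi_M\|_{M,*}\le C\varepsilon$.

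The derivatives of $\chi_R$ and $\log\det R$ in the direction $H$ are bounded by $C\|\dot R\|_{\rm tr}/(pd)$, and matter only on $\{R\ge c_*pd\}$. We have $\dot b_j=A_jb_j$, where
$$(A_j)_{ab}=\frac{-H_{ab}}{\sqrt{t_a-y_j}\,\big(\sqrt{t_a-y_j}+\sqrt{t_b-y_j}\big)}.$$
Since $\ell_a\le C(t_a-y_j)$, this gives $\|A_j\|_F\le Cp^{-1/2}u_j^{3/4}$. Treating $S$ in the same way,
$$\|\dot R\|_{\rm tr}\le Cp^{-1/2}\Big(\operatorname{tr}S+\sum_ju_j^{7/4}|g_j|^2\Big).$$
By (5), (10), Lemma 9 and Minkowski's inequality, these terms contribute $Ck^2\varepsilon^2$. This proves (15).

### 6.3 Gaussian approximation

We first localise $q$ to $\mathcal K$. Consider the vector field $N(M)=\xi(M)-\alpha$. On $\mathcal U$,
$$-\langle\nabla\Psi,N\rangle=\tfrac{n-p}2\operatorname{tr}\big[(\xi(M)-M)^{-1}N(\alpha-M)^{-1}N\big]\ge cp\|N\|_F^2,$$
$$|\operatorname{div}N|=\Big|\sum_{a\le b}\xi[t_a,t_b]\Big|\le Ck^2/d .$$
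From $\int\operatorname{div}(qN)=0$ and (11),
$$cp\int\|N\|_F^2\,q\le\frac{Ck^2}d+C\sqrt{\frac{\mathcal Ip}d}\Big(\int\|N\|_F^2\,q\Big)^{1/2}.$$
Thus $\int\|N\|_F^2\,q\le Ck^2/(pd)$.

Now $M=\mathcal X(\alpha+N)$. The matrix function $\mathcal X$ has bounded second derivative on matrices $\ge I$, and $|\mathcal X[\alpha_a,\alpha_b]|\le C(d_a+d_b)$. Therefore
$$[M-M_0]_0\le C\big(\|N\|_F/d+\|N\|_F^2/d^2\big).$$
Chebyshev's inequality gives $\int_{\mathcal K}q\ge1-Ck^2\varepsilon^2$.

Apply Lemma 6 twice with $Q=\Pi$. First take $f^2=q/\Pi$. By (15), $\|\mathcal L(M)-\Pi\|^2\le Ck^3\varepsilon^2$.

Next take $f^2=\gamma_1/\Pi$, where $\gamma_1$ is the density of $M_0+G^{(1)}$. By (11), (12) and (14),
$$\|\nabla\log(\gamma_1/\Pi)\|_{0,*}\le C\varepsilon\|M-M_0\|_0^2\quad\text{on }\mathcal K.$$
Also $E\|G^{(1)}\|_0^4\le Ck^4$, so $\gamma_1(\mathcal K^c)\le Ck^2\varepsilon^2$. Hence $\|\gamma_1-\Pi\|\le Ck^2\varepsilon$, and
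$$\|\mathcal L(M)-\mathcal L(M_0+G^{(1)})\|\le Ck^2\varepsilon . \tag{16}$$
Theorem 2 follows from (16) and the next lemma.

### 6.4 Passing to the GOE

**Lemma 10.** For $i=1,2$, with the corresponding $\phi$ (extended arbitrarily outside $(0,1)$), the eigenvalue law of $\phi(M_0+G^{(i)})$ is within $Ck^2\varepsilon$ of $\mathbb G_{\vartheta(h)}$.

*Proof.* Write $G=G^{(i)}$, $\vartheta=\phi(M_0)$ and $\mathsf L=D\phi(M_0)$. The operator $\mathsf L$ multiplies entry $(a,b)$ by $\phi[x_a,x_b]\asymp\sqrt{p/(d_a+d_b)}$. Let $|\cdot|$ be the Euclidean norm in which $G$ is standard Gaussian. Then $|H|\asymp\|H\|_0\asymp\|\mathsf LH\|_F$.

**Linearisation.** Put $\Theta(H)=\mathsf L^{-1}(\phi(M_0+H)-\vartheta)$ on the ball $\mathcal B=\{|H|<c/\varepsilon\}$, with $c$ small. By (14), $\|D^2\Theta\|\le C\varepsilon$ and $\|D\Theta-\mathrm{Id}\|\le1/2$. So $\Theta$ is injective, $|H|\le2|\Theta(H)|$, and $\Theta(\mathcal B)\supset\frac12\mathcal B$. Moreover $\Pr(G\notin\frac12\mathcal B)\le Ck^2\varepsilon^2$.

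Let $Q$ be the law of $G$ conditioned on $\mathcal B$. Let $P$ be the law of $\Theta^{-1}(G)$ conditioned on $G\in\Theta(\mathcal B)$. Up to a constant,
$$\log\frac{dP}{dQ}=\tfrac12\big(|H|^2-|\Theta(H)|^2\big)+\log\det D\Theta(H).$$
Its gradient has norm at most $C\varepsilon(|H|^2+k^2)$. Lemma 6 gives $\|P-Q\|\le Ck^2\varepsilon$. So the law of $\phi(M_0+G)$ is within $Ck^2\varepsilon$ of that of $\vartheta+\mathsf LG$.

**Removing the variance profile.** The entries of $\mathsf LG$ have variances $(1+\delta_{ab})v_{ab}$, where
$$v_{ab}=\phi[x_a,x_b]^2\,\sigma^{(i)}(h_a,h_b)/p\asymp1.$$
We have
$$|\log v_{ab}|\le C\frac{|d_a-d_b|}{d_a+d_b}\le C\varepsilon|\vartheta_a-\vartheta_b| .$$
When $d_a/d_b\in[1/2,2]$, the first inequality follows from (13) and the mean value theorem. Otherwise it follows from $v_{ab}\asymp1$. The second inequality uses $\vartheta'(h)\asymp\sqrt{p(h-\bar h)}$.

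For $0\le s\le1$, let $(W_s)_{ab}=v_{ab}^{s/2}W_{ab}$, with $W$ a GOE matrix. Define the antisymmetric matrix
$$\Omega_{ab}=\frac{\log v_{ab}}{2(\vartheta_b-\vartheta_a)}(W_s)_{ab},$$
with $\Omega_{ab}=0$ at ties, where $v_{ab}=1$. Then $\partial_sW_s=\Omega\vartheta-\vartheta\Omega$.

Let $f$ be a smooth, compactly supported, conjugation-invariant function. Its gradient at $\vartheta+W_s$ commutes with $\vartheta+W_s$. Therefore
$$\partial_sEf(\vartheta+W_s)=-E\langle\nabla f,U\rangle,\qquad U=\Omega W_s-W_s\Omega .$$
As a function of $W_s$, the field $U$ satisfies $\|U\|_F\le C\varepsilon\|W_s\|_F^2$ and $\|DU\|_{\rm HS}\le Ck\varepsilon\|W_s\|_F$. Gaussian integration by parts, with the $L^2$ bound for the Gaussian divergence, gives
$$|E\langle\nabla f,U\rangle|\le C\|f\|_\infty\big(E\|U\|_F^2+E\|DU\|_{\rm HS}^2\big)^{1/2}\le Ck^2\varepsilon\|f\|_\infty .$$
Integrate over $s\in[0,1]$. ∎

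## 7. Proof of Theorem 3

For a positive definite $k\times k$ matrix, let $P^{(i)}$ depend on it through its eigenvalues. Conditioning on the Gaussian factors in Model 1 gives
$$P^{(1)}_{h'}=E\,P^{(2)}_\omega,\qquad n_1\omega\sim W_k(n_1,h'). \tag{17}$$
We invert this mixture asymptotically.

Take a sequence with $\varepsilon\to0$. Passing to a subsequence, assume that $c_1$, $c_2$ and $h$ converge. Extend $K$ arbitrarily outside its domain. For a symmetric matrix $u$, put
$$Q_u=\mathcal L\Big(\operatorname{spec}\big(M_0+p^{-1/2}Dx(h)[u]+G^{(2)}\big)\Big)\otimes K .$$
Given arbitrary events $E_p$, let
$$\varphi_p(u)=P^{(2)}_{h+u/\sqrt p}(E_p)-Q_u(E_p),$$
and set $\varphi_p(u)=0$ if $h+u/\sqrt p$ is not positive definite.

Both terms are uniformly Lipschitz on compact sets, for large $p$. For the first, the mean $\sqrt{n_1}(h+u/\sqrt p)^{1/2}$ of the underlying Gaussian data is uniformly Lipschitz in $u$. For the second, $\|p^{-1/2}Dx(h)[u]\|_0\le C\|u\|_F$. Along a further subsequence, $\varphi_p$ therefore converges locally uniformly to a bounded continuous $\varphi$.

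Fix a symmetric $v$ and take $h'=h+v/\sqrt p$ in (17). Let $U_p$ be a centred symmetric Gaussian matrix with independent entries of variance $(1+\delta_{ab})c_1h_ah_b$, and let $U$ be its weak limit. Then $\sqrt p(\omega-h)$ converges in law to $v+U$. By equicontinuity,
$$E\varphi_p(v+U_p)=P^{(1)}_{h'}(E_p)-E\,Q_{v+U_p}(E_p)+o(1).$$

We compare the two measures on the right. By (13), $EQ_{v+U_p}$ is obtained by applying $K$ to the spectrum of the Gaussian matrix
$$M_0+p^{-1/2}Dx(h)[v]+G^{(1)}.$$
Since $p^{-1/2}=o(d)$, Theorem 1 and (16) apply at $h'$. Up to $o(1)$, they give the same description of $P^{(1)}_{h'}$, with a Gaussian matrix of mean $x(h')$ and precision $D^2\Psi_{h'}(x(h'))$.

The two means differ by $O_v(1/p)$ in Frobenius norm, hence by $o(1)$ in $\|\cdot\|_0$. The two precisions agree up to a factor $1+o(1)$. Indeed, changing $\alpha$ costs $O_v(p^{-1/2})$, and moving the base point costs $O_v(\varepsilon)$ by (14). As $k$ is fixed, the two Gaussian laws are $o(1)$ apart in total variation.

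Thus $E\varphi(v+U)=0$ for every $v$. The Gaussian location family is complete, so $\varphi\equiv0$ and $\varphi_p(0)\to0$. The events and the subsequence were arbitrary, so $\|P_h^{(2)}-Q_0\|\to0$. Together with Lemma 10, this gives both assertions. ∎

## 8. Proof of Theorem 4

The "if" part follows from Theorems 1 and 3.

For the converse, suppose that $d_p\le Lp^{-1/3}$ along a subsequence, and that some kernels have error tending to zero. Fix $L'>L$ so large that $\varepsilon=L'^{-3/2}$ is a sufficiently small constant. Put
$$d=L'p^{-1/3},\qquad h=\bar h+d,\qquad h'=\bar h+2d.$$
In (17) the mixing variable fluctuates by $O_P(p^{-1/2})$. So kernels that work for Model 2 also work for Model 1 at $h$ and $h'$. It suffices to treat Model 1.

**Step 1: a consequence of sufficiency.** Let $\Lambda=dP_{h'}/dP_h$ and $\bar\Lambda=E_h(\Lambda\mid t_1)$. Kernels cannot decrease Hellinger affinity, so
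$$E_h\frac{(\sqrt\Lambda-\sqrt{\bar\Lambda})^2}{\sqrt{\bar\Lambda}}=2\big(E_h\sqrt{\bar\Lambda}-E_h\sqrt\Lambda\big)\to0 .$$
Since $\bar\Lambda$ is tight,
$$\sqrt\Lambda-\sqrt{\bar\Lambda}\to0\quad\text{in }P_h\text{-probability}. \tag{18}$$
We contradict this by showing that $\Lambda$ depends on $y_1=t_2$.

**Step 2: the likelihood ratio.** Let $\alpha'=1+1/h'$. Lemma 7 gives
$$\Lambda=\frac{\mathsf B(\alpha')\,\Phi_{\alpha'}}{\mathsf B(\alpha)\,\Phi_\alpha},\qquad \mathsf B(a)=a^{n_2/2}(a-1)^{n_1/2}(a-t_1)^{-\nu/2},$$
where
$$\Phi_a=E_\gamma\big[R_a^{-1/2}1_{\{R_a>0\}}\big],\qquad R_a=\frac{|\Gamma|^2}{a-t_1}-\sum_ju_jg_j^2 .$$

Let $\mathcal G$ be the event that (a) and (c) of Proposition 8 hold and $\Delta\le1$. Then $P_h(\mathcal G)\ge1/2$. On $\mathcal G$ we have $cp/d\le\sum u_j^2\le u_1^{1/4}\sum u_j^{7/4}$. So (10) gives $u_1\ge c_0d^{-2}$.

Fix all eigenvalues except $y_1$ at values compatible with $\mathcal G$. Let $y_1$ range over the interval
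$$\mathcal J=\{y_1\in(y_2,e+\ell_0]:u_1\ge c_0d^{-2}\}.$$
This changes $\sum u_j$ by $O(d^{-2})$ and $\sum u_j^2$ by $O(d^{-4})$. Put $\mu_a=E_\gamma R_a$. Since $\Delta\le1$ at some point of $\mathcal J$,
$$\mu_a=\frac{n-p}{a-t_1}-pm(t_1)+O(\varepsilon pd).$$
By (3) and the second identity in (4), throughout $\mathcal J$ and for large $p$,
$$\mu_\alpha\asymp\mu_{\alpha'}\asymp\mu_{\alpha'}-\mu_\alpha\asymp pd,\qquad\sum_ju_j^2\asymp\varepsilon^2\mu_\alpha^2,\qquad u_1\asymp\varepsilon^2\mu_\alpha .$$

For $a\in\{\alpha,\alpha'\}$, the variable $R_a/\mu_a$ has mean $1$ and variance $O(\varepsilon^2)$. By Bernstein's inequality, it is below $1/2$ with probability at most $e^{-c/\varepsilon^2}$.

Its density is at most $C/\varepsilon$. To see this, put $\mathsf s=\sum u_j^2$, so that $\mathsf s\ge8u_1^2$. By concavity of the logarithm, the characteristic function of $R_a$ at $z$ has modulus at most
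$$\prod_j(1+4z^2u_j^2)^{-1/4}\le(1+z^2\mathsf s/2)^{-2}.$$

Write $s^{-1/2}1_{\{s>0\}}=f_1(s)+f_2(s)$. Here $f_1$ is smooth with bounded derivatives, and $f_2$ is supported in $[0,1/2]$. Hölder's inequality gives
$$E_\gamma\big[(1+g_1^2)|f_2(R_a/\mu_a)|\big]\le Ce^{-c/\varepsilon^2}.$$
Differentiate in $u_1$, holding the scale $\mu_a$ fixed:
$$\partial_{u_1}Ef_1=-\frac{E[g_1^2f_1']}{\mu_a}=\frac{1+O(\varepsilon)}{2\mu_a},\qquad\partial_{u_1}Ef_2=\frac{E[(g_1^2-1)f_2]}{2u_1}=\frac{O(\varepsilon)}{\mu_a}.$$
Therefore
$$\Phi_a=\frac{1+O(\varepsilon)}{\sqrt{\mu_a}},\qquad\partial_{u_1}\log\Phi_a=\frac{1+O(\varepsilon)}{2\mu_a}. \tag{19}$$

On $[\alpha',\alpha]$ we also have
$$2(\log\mathsf B)'(a)=\frac{n-p}{a-\mathcal X(a)}-\frac\nu{a-t_1}=O(pd^2),$$
so $|\log(\mathsf B(\alpha')/\mathsf B(\alpha))|\le C\varepsilon^{-2}$. Since $\partial_{y_1}u_1=u_1^2$, we conclude that on $\mathcal J$
$$\Lambda\ge c_\varepsilon,\qquad\partial_{y_1}\log\Lambda\le-c\,\varepsilon^2d^{-2}. \tag{20}$$

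**Step 3: anti-concentration.** Under $P_h$, the conditional density of $y_1$ is proportional to
$$w(y_1)\,(t_1-y_1)^{1/2}\prod_{j\ge2}(y_1-y_j)\cdot\Phi_\alpha .$$
The factor $\Phi_\alpha$ increases on $\mathcal J$, by (19). The remaining product is log-concave. Its logarithmic derivative at $e+\ell_0$ is $O(pd)$, by (4) and the bound on $\Delta$.

So the logarithmic derivative of the density is at least $-C\varepsilon^{-2}d^{-2}$ on $\mathcal J$. If $y_1\in\mathcal J$ and $y_1\le e+\ell_0/4$, then $[y_1,y_1+\ell_0/2]\subset\mathcal J$. Integrating over that interval shows that the density at $y_1$ is at most $C_\varepsilon d^{-2}$.

With (20), for every $\eta>0$,
$$P_h\big(\mathcal G\cap\{|\log\Lambda-\log\bar\Lambda|\le\eta\}\big)\le C_\varepsilon\eta .$$
By (18) and the bound $\Lambda\ge c_\varepsilon$ on $\mathcal G$, the left side is at least $1/2-o(1)$. For small $\eta$ this is a contradiction. ∎
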